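# An elementary proof of the generalized Hubbard–Stratonovich transformation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kieburg, Grönqvist and Guhr wrote the generating function of any orthogonally, unitarily or symplectically invariant random matrix ensemble as a supermatrix integral. They also evaluated its kernel, the supersymmetric Ingham–Siegel integral. We give a short proof of this theorem for all three classes at once, including the eigenvalue forms of the kernel and the independence statement. The tools are polar coordinates for one vector, two cofactor expansions and Euler's gamma integral.

## 1. Known results and what is new

Guhr [1] obtained the transformation for the unitary class, and Kieburg, Grönqvist and Guhr [2] extended it to all three classes. The derivation in [2] uses:

- the ordinary Ingham–Siegel and Mehta integrals;
- Sekiguchi's eigenvalue equation for Jack polynomials;
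- a limit from Jack polynomials to matrix Bessel functions, whose uniformity is assumed;
- completeness and orthogonality of these Bessel functions.

A further induction gives the product form of the kernel. A separate argument, which omits boundary terms, gives independence of the choices made.

Kieburg, Sommers and Guhr [3] wrote the kernel with a Schur complement, taking its differential operator from [2]. They proved the transformation equivalent to the superbosonization formula of Sommers [4] and Littelmann, Sommers and Zirnbauer [5]. For the unitary class, that formula was also proved by Basile and Akemann [6] and by Alldridge and Shaikh [7].

The shortest earlier argument I know is Sommers's, written out for the orthogonal class. Its intermediate steps give Lemma 1 below. They use the Wishart density, Selberg's integral for its constant, and a change of odd variables by a matrix square root. That argument does not give the eigenvalue differential operator of [2].

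**What is new is the proof.** It has three parts.

1. One induction removes a bosonic column at a time, treating even and odd variables together. Its only nontrivial Jacobians come from polar coordinates and a scalar dilation. It gives the kernel and its constant without evaluating any matrix integral. The transformation and the independence statement follow directly.
2. The Sekiguchi-type operator is identified by comparing two cofactor expansions. This replaces the theory of Jack polynomials and Bessel functions.
3. The product form of the kernel, with its constant, is one value of a gamma integral.

No result of [1–7] is used. The proof needs only smoothness where [2] assumes analyticity, and it shows that the final integral converges absolutely.

Several ideas are borrowed. Rotating the bosonic columns and treating the remaining fermions as a differential operator are from [4]. Eliminating one column at a time is Bartlett's method for Wishart matrices [8]. Continuing a gamma integral to a distribution supported at a point goes back to Riesz and Gårding; see [9, Ch. VII]. The Gaussian and Fourier steps in §4 are the usual ones [1, 2].

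## 2. Notation and statement

We use the basic rules of Berezin calculus [10]: Gaussian integrals, changes of variables, Fourier inversion and cyclicity of the supertrace. A superfunction is a polynomial in the odd variables with smooth coefficients. Nilpotent arguments are inserted by Taylor's formula.

### Matrices

Let $\mathbb K=\mathbb R,\mathbb C,\mathbb H$ for $\beta=1,2,4$. Let $\mathrm{Herm}(\beta,n)$ be the Hermitian $n\times n$ matrices over $\mathbb K$, with Lebesgue measure in the independent real components. "Invariant" refers to conjugation by unitary matrices over $\mathbb K$.

We write $\operatorname{Tr}$ and $\operatorname{Det}$ for the sum and product of the $n$ eigenvalues. Both are polynomials in the components. Quaternions are represented by complex $2\times2$ matrices, and $\operatorname{tr},\det,\operatorname{Str},\operatorname{Sdet}$ refer to this representation.

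Put $(\gamma_1,\gamma_2)=(2,1),(1,1),(1,2)$ for $\beta=1,2,4$. Fix $k\ge1$ and set
$$
p=\gamma_1k,\qquad q=\gamma_2k,\qquad \theta=2/\beta=p/q,\qquad V=\mathrm{Herm}(4/\beta,q).
$$
As in [2], assume $m:=N-p\ge0$.

Let $\partial$ be the gradient on $V$ for the form $\operatorname{Tr}SY$, so that $\operatorname{Det}(\partial)e^{\operatorname{Tr}SY}=\operatorname{Det}(S)e^{\operatorname{Tr}SY}$. Define distributions $\delta_l$ on $V$ by
$$
\langle\delta_l,f\rangle=(\operatorname{Det}(\partial)^lf)(0).
$$

### Supermatrices

Let $J$ be the block-diagonal symplectic unit of the appropriate size. An *odd row* $\chi$ consists of $2q$ Grassmann generators, arranged as follows.

| $\beta$ | shape of $\chi$ | $\chi^*$ |
|---|---|---|
| 1 | $1\times2q$ | $J\chi^T$ |
| 2 | $1\times q$ | a column of $q$ further generators |
| 4 | $2\times q$ | $\chi^TJ$ |

Then $\chi^*\chi$ is an element of $V$ with nilpotent components. We normalize $d\chi$ so that the fermionic Gaussian integral reads
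$$
\int e^{\operatorname{Tr}S\chi^*\chi}\,d\chi=\operatorname{Det}S\qquad(S\in V).\tag{1}
$$

The same rules define $\xi^*$ for a stack $\xi$ of odd rows. On matrices over $\mathbb K$, the star is the conjugate transpose, extended linearly in the real components. For such a matrix $U$ and stacks $\xi,\alpha$,
$$
(U\xi)^*=\xi^*U^*,\qquad(\xi\alpha^*)^*=\alpha\xi^*.\tag{2}
$$
For $\beta=2$ these are definitions. In the other cases they follow from $J^T=J^{-1}=-J$.

Let $\Psi=(X,\xi)$, where $X\in\mathbb K^{N\times p}$ and $\xi$ has $N$ odd rows. Put
$$
B=\Psi^*\Psi=\begin{pmatrix}X^*X&X^*\xi\\ \xi^*X&\xi^*\xi\end{pmatrix},\qquad d\Psi=dX\,d\xi .
$$

For a Wick angle $\psi$, let $\Sigma_\psi$ be the space of supermatrices
$$
\rho=\begin{pmatrix}a&\eta\\ \eta^*&b\end{pmatrix},\qquad a\in\mathrm{Herm}(\beta,p),\quad b\in e^{i\psi}V,
$$
where $\eta$ has $p$ odd rows. Set $d\rho=da\,d\eta\,db$. The volume form and derivatives on $e^{i\psi}V$ are the complex-linear extensions of those on $V$. Since $\xi^*\xi$ is nilpotent, $F(B)$ is defined for every superfunction $F$ on $\Sigma_\psi$.

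For $\sigma\in\Sigma_{-\psi}$ put $\widehat F(\sigma)=\int F(\rho)e^{-i\operatorname{Str}\rho\sigma}d\rho$. Normalize $d\sigma$ so that $F(\rho)=\int\widehat F(\sigma)e^{i\operatorname{Str}\rho\sigma}d\sigma$.

When $\operatorname{Im}\sigma_1>0$, the root $G=\operatorname{Sdet}^{-1/\gamma_1}$ is
$$
G\begin{pmatrix}\sigma_1&\tau\\ \tau^*&\sigma_2\end{pmatrix}
=\frac{\operatorname{Det}\big(-i(\sigma_2-\tau^*\sigma_1^{-1}\tau)\big)}{\operatorname{Det}(-i\sigma_1)^{\beta/2}},
$$
where the denominator is positive for $-i\sigma_1>0$. For $\varepsilon>0$, the **supersymmetric Ingham–Siegel integral** is the distribution
$$
I(\rho)=\int_{\Sigma_{-\psi}}e^{-i\operatorname{Str}\rho(\sigma+i\varepsilon)}\,G(\sigma+i\varepsilon)^N\,d\sigma .
$$
This means $\langle I,F\rangle=\int\widehat F(\sigma+i\varepsilon)G(\sigma+i\varepsilon)^Nd\sigma$ for compactly supported $F$.

### Ensembles

Let $H\in\mathrm{Herm}(\beta,N)$ have an invariant law with finite moments, and let $\varphi(K)=\mathbb E\,e^{i\operatorname{tr}HK}$. The analyticity of $\varphi$ assumed in [2] implies this moment condition. The generating function is
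$$
Z=\mathbb E\prod_{l=1}^k\frac{\det(H-y_l)}{\det(H-x_l)},\qquad \operatorname{Im}x_l<0,\quad y_l\in\mathbb C .
$$
Let $E=\operatorname{diag}(x_1,\dots,x_k\mid y_1,\dots,y_k)$, with each entry repeated $\gamma_1\gamma_2$ times.

An *extension* of $\varphi$ is a superfunction $\Phi$ on $\Sigma_\psi$ with $\Phi(\Psi^*\Psi)=\varphi(\Psi\Psi^*)$. This includes the extensions of [2], which replace $\operatorname{tr}K^j$ by $\operatorname{Str}\rho^j$ in an expression for $\varphi$. Indeed, $\operatorname{tr}(\Psi\Psi^*)^j=\operatorname{Str}(\Psi^*\Psi)^j$ by cyclicity.

Extensions always exist, although the proof does not use this. A smooth symmetric function on $\mathbb R^N$ is a smooth function of the first $N$ power sums [11], which gives an extension on $\Sigma_0$. Its Taylor polynomial of degree $qN$ in $b$ is an extension on every $\Sigma_\psi$.

### Eigenvalue notation

For $f$ on $V$, let $\bar f(r)$ be its average over the matrices with eigenvalues $r=(r_1,\dots,r_q)$. Let $\Delta=\prod_{i<j}(r_j-r_i)$. Weyl's formula says
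$$
\int_Vf\,dY=g\int_{\mathbb R^q}\bar f\,|\Delta|^{2\theta}dr,
$$
with a constant $g$ whose value we do not need. Accordingly, an expression $T(r)$ denotes the functional $f\mapsto g\int T\bar f\,|\Delta|^{2\theta}dr$. For example, $\delta(r)/|\Delta|^{2\theta}=g\,\delta_0$.

With $\partial_i=\partial/\partial r_i$, put
$$
D=\frac1\Delta\det\big[r_i^{\,j}\partial_i+\theta j\,r_i^{\,j-1}\big]_{1\le i\le q,\ 0\le j\le q-1},\qquad c_l=\prod_{j=0}^{q-1}(l+\theta j).
$$
The remaining constants are
$$
\kappa=\frac{\beta(N+1)}2-1,\qquad \omega_j=\frac{\pi^{\beta j/2}}{\Gamma(\beta j/2)},\qquad \nu=\Big(\frac\beta{2\pi}\Big)^{qN},\qquad C=\nu\,\omega_{m+1}\cdots\omega_N .
$$

### Theorem

**(A) The kernel.** *For all $\psi$ and all $\varepsilon>0$,*
$$
I(\rho)=C\,\Theta(a)\operatorname{Det}(a)^\kappa\,\delta_m(b-\eta^*a^{-1}\eta).\tag{3}
$$
*Here one integrates first over $b$ and $\eta$, and $\Theta$ restricts the last integration to $a>0$.*

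*Near $\{a>0,\ b=0\}$, the supermatrix $\rho$ is conjugate to a block-diagonal matrix $\operatorname{diag}(R_1,R_2)$, whose blocks carry its bosonic and fermionic eigenvalues. There*
$$
I(\rho)=C\operatorname{Det}(R_1)^\kappa\,\delta_m(R_2).\tag{4}
$$

**(B) The transformation.** *For every extension $\Phi$,*
$$
Z=\int_{\Sigma_\psi}\Phi(\rho)\,I(\rho)\,e^{-i\operatorname{Str}E\rho}\,d\rho,\tag{5}
$$
*and the final integral over $a$ converges absolutely. If $\Phi$ is a Schwartz function on $\Sigma_\psi$, then also*
$$
Z=\int_{\Sigma_{-\psi}}\widehat\Phi(\sigma)\operatorname{Sdet}^{-N/\gamma_1}(\sigma-E)\,d\sigma.\tag{6}
$$
*In particular, these integrals depend on neither $\psi$ nor the choice of $\Phi$.*

**(C) Eigenvalue forms of $\delta_m$.** *On invariant functions, $\operatorname{Det}(\partial)$ acts as $D$. Writing $D$ also for its action on invariant distributions, we have*
$$
\delta_m=\frac{(-1)^{qN}}{g\,c_{m+1}\cdots c_N}\,(r_1\cdots r_q)^p\,D^N\frac{\delta(r)}{|\Delta|^{2\theta}}.\tag{7}
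$$
*On test functions of the form $\operatorname{Det}^m\cdot h$ with $h$ smooth,*
$$
\delta_m=\frac{c_1\cdots c_m}{g\,m!^q}\,\frac1{|\Delta|^{2\theta}}\prod_{j=1}^q(-\partial_j)^m\delta(r_j).\tag{8}
$$
*For $\beta=1,2$ and $n=N-\theta$, on all test functions,*
$$
\delta_m=(-\pi)^{-\theta q(q-1)/2}\prod_{j=0}^{q-1}\frac{(n-\theta j)!}{n!}\ \prod_{j=1}^q(-\partial_j)^n\delta(r_j).\tag{9}
$$

## 3. Removing one column at a time

In this section $q\ge1$ and $0\le p\le N$ are unrelated. Put $m=N-p$ and
$$
\kappa=\beta(m+1)/2+q-1.
$$
This agrees with §2 when $\beta p=2q$. For $a>0$ define
$$
\mathcal LF(a)=\int d\eta\ \operatorname{Det}(\partial_Y)^m\,F\begin{pmatrix}a&\eta\\ \eta^*&Y+\eta^*a^{-1}\eta\end{pmatrix}\bigg|_{Y=0}.
$$

**Lemma 1.** *If $X\mapsto\int F(B)\,d\xi$ is integrable, then*
$$
\int F(B)\,d\Psi=\omega_{m+1}\cdots\omega_N\int_{a>0}\operatorname{Det}(a)^\kappa\,\mathcal LF(a)\,da,\tag{10}
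$$
*and the right side converges absolutely.*

*Proof.* First suppose that $F$ vanishes for $a$ outside a compact subset of $\{a>0\}$. We use induction on $p$, keeping $m$, and hence $\kappa$, fixed.

For $p=0$ the claim is $\int F(\xi^*\xi)\,d\xi=(\operatorname{Det}(\partial)^mF)(0)$. Both sides are finite combinations of derivatives of $F$ at $0$. By (1) they agree on all exponentials, so they are equal.

For $p\ge1$, write $\Psi=(x,\Psi_1)$ with $x\in\mathbb K^N$, and put $t=|x|^2$. For fixed $x\ne0$, choose a unitary $U$ over $\mathbb K$ with $Ux=\sqrt t\,e_1$. Multiplication by $U$ preserves $B$, by (2). It also preserves $d\Psi_1$: its determinant on the odd variables is $(\det U)^{2q}$, $|\det U|^{2q}$ or $(\det U)^q$ for $\beta=1,2,4$, and each equals $1$. Write
$$
U\Psi=\begin{pmatrix}\sqrt t&w/\sqrt t\\0&\Psi'\end{pmatrix},
\qquad\text{so that}\qquad
B=\begin{pmatrix}t&w\\ w^*&w^*w/t+\Psi'^*\Psi'\end{pmatrix}.
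$$

Polar coordinates replace $dx$ by $\omega_Nt^{\beta N/2-1}dt$. The row $w=(v,\chi)$ has $\beta(p-1)$ real components and $2q$ odd ones, so its dilation contributes $t^{-\beta(p-1)/2+q}$. The exponents add up to $\kappa$. Thus $d\Psi$ is replaced by
$$
\omega_N\,t^\kappa\,dt\,dw\,d\Psi'.
$$

Apply the induction hypothesis to $\Psi'$, coefficient by coefficient in $\chi$, and call its integration variables $a',\eta'$. With $L=\begin{pmatrix}1&0\\ v^*/t&1\end{pmatrix}$, the argument of $F$ now has the blocks
$$
a=\begin{pmatrix}t&v\\ v^*&a'+v^*v/t\end{pmatrix}=L\begin{pmatrix}t&0\\0&a'\end{pmatrix}L^*,\qquad
\eta=L\begin{pmatrix}\chi\\ \eta'\end{pmatrix},\tag{11}
$$
$$
b=Y+\chi^*\chi/t+\eta'^*a'^{-1}\eta'=Y+\eta^*a^{-1}\eta .
$$
The passage to $(a,\eta)$ only translates $a'$ and $\eta'$, so $dt\,dw\,da'\,d\eta'=da\,d\eta$. Also $\operatorname{Det}a=t\operatorname{Det}a'$, and $a>0$ exactly when $t>0$ and $a'>0$. This completes the induction.

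For general $F$, apply this case to $h(a)F$ with $h\in C_c^\infty(\{a>0\})$:
$$
\int h(X^*X)\Big(\int F(B)\,d\xi\Big)dX=\omega_{m+1}\cdots\omega_N\int_{a>0} h(a)\operatorname{Det}(a)^\kappa\mathcal LF(a)\,da .
$$
Taking the supremum of the absolute value over $|h|\le1$ shows that $\operatorname{Det}^\kappa\cdot\mathcal LF$ is integrable. Since $N\ge p$, we have $X^*X>0$ for almost every $X$. Letting $h\uparrow1$ gives (10) by dominated convergence. ∎

## 4. Proof of (A) and (B)

Return to $p=\gamma_1k$ and $q=\gamma_2k$. For one row $w=(v,\chi)$ of $\Psi$ and $\operatorname{Im}\sigma_1>0$, the Gaussian integral is
$$
\int e^{i\operatorname{Str}\sigma w^*w}\,dw=(2\pi/\beta)^q\,G(\sigma).\tag{12}
$$
Indeed, after completing the square, the $v$-integral gives $(\pi/\gamma_2)^q$ over the denominator of $G$. By (1), the $\chi$-integral gives $\gamma_1^q$ times its numerator.

Let $F$ be a Schwartz function. Formula (12) for all $N$ rows, followed by Fourier inversion, gives
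$$
\int\widehat F(\sigma)\,G(\sigma-E)^N\,d\sigma=\nu\int F(B)\,e^{-i\operatorname{Str}EB}\,d\Psi.\tag{13}
$$
Fubini's theorem applies because every coefficient of the double integrand decays rapidly in $\sigma$ and like a Gaussian in $X$. Inversion holds at the argument $B$ because the inversion formula may be differentiated.

**Proof of (3).** For compactly supported $F$, apply (13) to $Fe^{\varepsilon\operatorname{Str}\rho}$ with $E=-i\varepsilon$. This gives
$$
\langle I,F\rangle=\nu\int F(B)\,d\Psi.\tag{14}
$$
By Lemma 1, this is (3).

**Proof of (B).** Fix $H$, with eigenvalues $h_1,\dots,h_N$. Rotate $\Psi$ so that $H$ becomes diagonal, and apply (12) to each row:
$$
\prod_{l=1}^k\frac{\det(H-y_l)}{\det(H-x_l)}=\prod_{j=1}^NG(h_j-E)=\nu\int e^{i\operatorname{tr}H\Psi\Psi^*-i\operatorname{Str}EB}\,d\Psi .
$$
After integration over $\xi$, the integrand is bounded by a constant times $(1+\|H\|)^{qN}e^{-c|X|^2}$ for some $c>0$. We may therefore take the expectation inside:
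$$
Z=\nu\int\Phi(B)\,e^{-i\operatorname{Str}EB}\,d\Psi .
$$
Lemma 1 turns this into (5), and (13) turns it into (6). Both integrals equal $Z$, which proves the independence statement.

**Proof of (4).** Let $\alpha$ have $p$ odd rows, and put
$$
A=\begin{pmatrix}0&-\alpha\\ \alpha^*&0\end{pmatrix},\qquad u=e^A .
$$
By (2), $(\Psi A)^*=-A\Psi^*$. Hence $\Psi\mapsto\Psi u$ sends $B$ to $u^{-1}Bu$. The linear maps $\Psi\mapsto\Psi u$ and $\rho\mapsto u^{-1}\rho u$ have Berezinian $1$, since their generators exchange even and odd coordinates and so have supertrace zero.

Thus (14) gives $I(u^{-1}\rho u)=I(\rho)$. On $a>0$, both sides are polynomials in $\eta$ and $\alpha$ with distribution coefficients. Setting $\eta=0$ and using (3), we get
$$
I\big(u^{-1}\operatorname{diag}(R_1,R_2)\,u\big)=C\operatorname{Det}(R_1)^\kappa\,\delta_m(R_2).
$$

To first order in $\alpha$, the argument on the left has diagonal blocks $R_1,R_2$ and odd blocks $\alpha R_2-R_1\alpha$ and $R_2\alpha^*-\alpha^*R_1$. This linear map of the odd variables is invertible when $R_1$ and $R_2$ have no common eigenvalue. So $(R_1,R_2,\alpha)$ are coordinates near $\{a>0,\ b=0\}$, and (4) follows. ∎

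## 5. Proof of (C)

No odd variables occur in this section.

### The differential operator

**Lemma 2.** *If $f$ is smooth and invariant on $V$, then $\operatorname{Det}(\partial)f=Df$ at $Y=\operatorname{diag}(r)$ whenever the $r_i$ are distinct.*

*Proof.* We use induction on $q$. The case $q=1$ is trivial. Let $D_i$ be the operator $D$ in the $q-1$ variables other than $r_i$. We show that both sides equal
$$
\partial_1D_1f+\theta\sum_{j>1}\frac{D_1f-D_jf}{r_1-r_j}.\tag{15}
$$

*Expansion of $\operatorname{Det}(\partial)$.* The adjugate $\operatorname{adj}S=\operatorname{Det}(S)S^{-1}$ is the gradient of $\operatorname{Det}$, so it is a $V$-valued polynomial. Its diagonal entries are the principal minors of size $q-1$. Put $M=\operatorname{adj}(\partial)f$. Invariance of $f$ gives
$$
M(UYU^*)=UM(Y)U^*.
$$
Taking for $U$ the diagonal sign matrices shows that $M$ is diagonal at $Y=\operatorname{diag}(r)$. By induction, its diagonal entries there are $M_{ii}=D_if$.

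Let $Y_{1j}^e$, for $1\le e\le2\theta$, be the real components of $Y_{1j}$. The corresponding components of $\partial$ are $\frac12\,\partial/\partial Y^e_{1j}$. The real part of the $(1,1)$ entry of $S\operatorname{adj}S=\operatorname{Det}(S)\,1$ therefore gives
$$
\operatorname{Det}(\partial)f=\frac{\partial M_{11}}{\partial Y_{11}}+\frac12\sum_{j>1}\sum_{e=1}^{2\theta}\frac{\partial M_{1j}^e}{\partial Y_{1j}^e}.
$$
Consider an infinitesimal rotation whose only entries are $z$ at $(1,j)$ and $-\bar z$ at $(j,1)$. It changes $Y_{1j}$ by $z(r_j-r_1)$ and fixes the other independent entries of $Y$. It changes $M_{1j}$ by $z(M_{jj}-M_{11})$. Hence each term of the inner sum equals $(M_{11}-M_{jj})/(r_1-r_j)$, and we obtain (15).

*Expansion of $D$.* Treat the $\partial_i$ as commuting symbols, written to the right of their coefficients. Column $j$ of the determinant has entries $h(r_i)\partial_i+\theta h'(r_i)$ with $h(z)=z^j$. By column operations, we may use any monic $h$ of degree $q-1$ in the last column.

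Take $h(z)=\prod_{l>1}(z-r_l)$, and put $d_i=\prod_{l\ne i}(r_i-r_l)$. The last column then has the entries
$$
d_1\Big(\partial_1+\theta\sum_{j>1}\frac1{r_1-r_j}\Big)\ \text{ in row }1,\qquad
-\frac{\theta\,d_j}{r_1-r_j}\ \text{ in row }j>1 .
$$
The cofactor of its $i$th entry is $(\Delta/d_i)D_i$. Expanding along this column gives (15) again. ∎

In particular, $Df$ extends smoothly to coinciding eigenvalues, and the lemma can be iterated.

**Proof of (7) and (8).** For an integer $l\ge1$,
$$
D(r_1\cdots r_q)^l=\Delta^{-1}\det\big[(l+\theta j)\,r_i^{\,l+j-1}\big]=c_l\,(r_1\cdots r_q)^{l-1}.
$$
By Lemma 2, this is the classical Cayley identity $\operatorname{Det}(\partial)\operatorname{Det}^l=c_l\operatorname{Det}^{l-1}$. (Chervov [12] derives the complex case from a radial part in a similar way.) Consequently
$$
\langle\operatorname{Det}\cdot\,\delta_l,\ e^{\operatorname{Tr}SY}\rangle=\operatorname{Det}(\partial_S)\operatorname{Det}(S)^l=c_l\operatorname{Det}(S)^{l-1}.
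$$
Exponentials determine a distribution supported at a point, so
$$
\operatorname{Det}\cdot\,\delta_l=c_l\,\delta_{l-1}.
$$

Iterating gives $\operatorname{Det}^p\cdot\,\delta_N=c_{m+1}\cdots c_N\,\delta_m$. Since $\delta_N=(-1)^{qN}\operatorname{Det}(\partial)^N\delta_0$, this is (7).

Likewise, $\langle\delta_m,\operatorname{Det}^mh\rangle=c_1\cdots c_m\,h(0)$. Since $\prod_j\partial_j^m\big[(r_1\cdots r_q)^m\bar h\big](0)=m!^q\,h(0)$, this is (8). ∎

### The product form

We need the classical gamma integral. For $S>0$ and $\operatorname{Re}\lambda>-1$,
$$
\int_{Y>0}\operatorname{Det}(Y)^\lambda e^{-\operatorname{Tr}SY}dY=\operatorname{Det}(S)^{-\lambda-1-\theta(q-1)}\prod_{j=0}^{q-1}\pi^{\theta j}\,\Gamma(\lambda+1+\theta j).\tag{16}
$$
To see this, diagonalize $S$ and rescale the entries of $Y$, which reduces it to $S=1$. In coordinates $(t,v,Y')$ as in (11), we have $\operatorname{Det}Y=t\operatorname{Det}Y'$ and $\operatorname{Tr}Y=t+|v|^2/t+\operatorname{Tr}Y'$. The $v$-integral is $(\pi t)^{\theta(q-1)}$. The $t$-integral then gives the factor with $j=q-1$, and induction gives the others.

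**Proof of (9).** Now $\theta$ is an integer, and $n=m+\theta(q-1)$. Take $f=e^{-\operatorname{Tr}SY}$ with $S>0$, and put $\phi=g\,\Delta^{2\theta}\bar f$. This function is smooth, and all its derivatives decay exponentially on $[0,\infty)^q$.

Divide (16) by $\Gamma(\lambda+1)^q$. After Weyl's formula and $n+1$ integrations by parts in each variable, the left side is
$$
\int_{[0,\infty)^q}\ \prod_{j=1}^q\frac{r_j^{\,\lambda+n+1}}{\Gamma(\lambda+n+2)}\ \prod_{j=1}^q(-\partial_j)^{n+1}\phi\ dr .
$$
This is holomorphic for $\operatorname{Re}\lambda>-n-2$. The right side is entire, because each $\Gamma(\lambda+1+\theta j)/\Gamma(\lambda+1)$ is a polynomial. Setting $\lambda=-n-1$ gives
$$
\Big(\prod_{j=1}^q(-\partial_j)^n\phi\Big)(0)=\operatorname{Det}(S)^m\prod_{j=0}^{q-1}(-\pi)^{\theta j}\frac{n!}{(n-\theta j)!}.
$$

We have $\operatorname{Det}(S)^m=(-1)^{mq}\langle\delta_m,f\rangle$, and $(n-m)q$ is even. So (9) holds for $f=e^{-\operatorname{Tr}SY}$ with $S>0$. Both sides of (9) are finite combinations of derivatives at $0$. Their symbols are polynomials that agree on an open set, so the two sides are equal. ∎

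This completes the proof of the theorem.

## 6. Correspondence with the original formulas

| Result in [2] | Here |
|---|---|
| The transformation, at the end of §4.7 | (6) |
| Its Fourier form, Eq. (5.1) | (5) |
| The kernel for all $\beta$, Eq. (5.7) | (4) with (7) |
| The Sekiguchi-type operator, Appendix B | Lemma 2 |
| Statement 5.1 and Eqs. (5.16), (5.22) | (4) with (7), (8) |
| Statement 5.2 and Eqs. (5.20), (5.21) | (4) with (9) |
| Independence, Statement 6.1 | (B) |

The formulas in [2] look different for three reasons.

*Normalization.* The measures in [2] differ from ours by constant factors, and the Wick phase is taken out of the fermionic eigenvalues. Taking it out changes the kernel only by a phase, since $\delta_m(e^{i\psi}Y)=e^{-i\psi(mq+\dim V)}\delta_m(Y)$.

*The parameter $\varepsilon$.* Eq. (5.7) of [2] replaces $\partial_i$ by $\partial_i-z$ and has a prefactor $e^{-z\operatorname{Tr}Y}$, where $z=e^{i\psi}\gamma_1\varepsilon$. These cancel, because
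$$
e^{-z\operatorname{Tr}Y}\operatorname{Det}(\partial-z)^N\delta_0=\operatorname{Det}(\partial)^N\delta_0 .
$$

*A misprint.* The exponent $N-b$ in Eq. (5.11) of [2] should be $k_2-b$, as in their Appendix B and in [3]. Their $k_2$ is our $q$.

The restriction on test functions in (8) is the one made in [2]. That paper goes on to rewrite (5) with supermatrix Bessel functions, up to unspecified boundary terms, and to extract correlation functions. Those applications take the theorem as input and are not revisited here.
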